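\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\newcommand{\ba}{\backslash}
\newcommand{\cl}{{\rm cl}}
\newcommand{\btu}{\bigtriangleup}
\newcommand{\thc}{$3$-connected}
\newcommand{\ifc}{internally $4$-connected}
\newcommand{\ffsc}{$(4,4,S)$-connected}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[A one-element splitter theorem]{A One-element Splitter Theorem for Internally $4$-connected Binary Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be an \ifc\ binary matroid with an \ifc\ proper minor $N$. Chun, Mayhew, and Oxley showed that one can pass to a smaller \ifc\ minor with an $N$-minor either by removing at most three elements or by a move in a special substructure. For $|E(M)|\ge 16$, we replace three by one: whenever two or three elements must be removed, one of a short list of explicit moves applies. We then ask whether $M$ needs to be binary. When $N$ is a spanning restriction with at least fifteen elements, we prove a splitter theorem for arbitrary matroids, with just two special moves. In general, however, the theorem fails over every field other than $GF(2)$, since both the rank and the corank can be forced to drop by arbitrarily large amounts.
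\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Seymour's Splitter Theorem~\cite{seymour} offers a sharp alternative. If a \thc\ matroid $M$ has a \thc\ proper minor $N$, then either one element can be removed from $M$ keeping both $3$-connectivity and an $N$-minor, or $M$ is a wheel or a whirl. The known analogue for \ifc\ binary matroids is less sharp, as its general outcome is the removal of up to three unspecified elements. In this paper, we reduce that number to one. We also show that the restriction to binary matroids can be lifted when $N$ is spanning, but not in general.

Our terminology is that of~\cite{oxley}. A \thc\ matroid is {\it \ifc} if each of its $3$-separations has a side with exactly three elements. It is {\it \ffsc} if each has a side that is a triangle, a triad, or a $4$-element fan. A {\it bowtie} $(T_1,T_2,D^*)$ consists of disjoint triangles $T_1$ and $T_2$ and a $4$-cocircuit $D^*\subseteq T_1\cup T_2$.

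We begin by recalling earlier work. Johnson and Thomas~\cite{johtho} showed how to generate \ifc\ graphs from a given minor. Geelen and Zhou~\cite{geezho} and Zhou~\cite{zhou} proved splitter theorems for binary matroids in which the intermediate matroids may have small non-trivial $3$-separations. Chun, Mayhew, and Oxley, in a series of nine papers, kept the intermediate matroids \ifc. The following is the main result of the seventh, due to Chun and Oxley~\cite[Theorem~1.4]{VII}. The moves in (ii)--(iv) are defined in \cite[Section~1]{VII}; our proofs do not use their definitions.

\begin{theorem}
\label{seven}
Let $M$ and $N$ be \ifc\ binary matroids with $|E(M)|\ge 16$ and $|E(N)|\ge 7$. Suppose that $(\{1,2,3\},\{4,5,6\},\{2,3,4,5\})$ is a bowtie of $M$, that $M\ba 4$ is \ffsc\ with an $N$-minor, and that $M\ba 1,4$ has no $N$-minor. Then, for some $(M_0,N_0)$ in $\{(M,N),(M^*,N^*)\}$, an \ifc\ proper minor of $M_0$ with an $N_0$-minor can be obtained by
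\begin{itemize}
\item[(i)] removing at most three elements; or
\item[(ii)] deleting the central cocircuit of an augmented $4$-wheel; or
\item[(iii)] trimming an open rotor chain, a ladder structure, or a ring of bowties; or
\item[(iv)] a mixed ladder move or an enhanced-ladder move.
\end{itemize}
\end{theorem}

The last paper of the series~\cite{IX} removes the hypotheses on the bowtie at the cost of a few more special outcomes, and \cite{VIII} treats matroids with at most fifteen elements. Outcome (i) is unchanged in~\cite{IX}. When $M$ is $4$-connected, a single element suffices except for one $16$-element matroid~\cite{I}. For other $M$, the second paper~\cite[Section~1]{II} gives examples in which two elements are needed and leaves their characterization aside. The moves in the chain theorem, where no minor has to be kept, were described in~\cite{construct}.

To state our main result, we need six moves. Each takes a matroid $M$ to a minor $M'$. The first four remove two or three elements.
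\begin{itemize}
\item In a {\it triad move}, $\{x,y,z\}$ is a triad of $M$, and $M'$ is $M/x\ba z$ or $M\ba x,y,z$.
\item In a {\it link move}, $M'=M/c\ba d$, and $M$ has a circuit $A\cup\{c,d\}$ and a cocircuit $B\cup\{c,d\}$. Here $A$ consists of two or three elements of a triad of $M'$, and $B$ of two or three elements of a triangle of $M'$.
\item In a {\it diamond move}, $M$ has triangles $\{c,d,t\}$ and $\{c,d',t'\}$ and cocircuits $\{c,d,d',s\}$ and $\{c,t,t',s'\}$, the seven elements being distinct, and $M'=M/c\ba d,d'$.
\item In a {\it short ladder move}, $M$ has triangles $\{x,z,b\}$, $\{z,w,e\}$, and $\{y,w,b'\}$ and cocircuits $\{x,y,z,w\}$, $\{b,z,e,g\}$, and $\{b',w,e,g'\}$, the nine elements being distinct. Each of $\{x,b\}$ and $\{y,b'\}$ forms a cocircuit with two elements of some triangle that avoids these nine elements, and $M'=M/x\ba z,w$.
\end{itemize}
The link move is the one in the examples of~\cite{II}, and a diamond move takes a biwheel to the next smaller biwheel. The short ladder move is a mixed ladder move with only two deletions. It and the triad moves are close relatives of the quadrangular, pentagonal, and hexagonal extensions of~\cite{johtho}.

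The other two moves use only deletions.
\begin{itemize}
\item A {\it ring} consists of $n\ge 3$ disjoint triangles $\{x_i,y_i,f_i\}$, indexed modulo $n$, such that, for each $i$, either $\{x_i,y_i,x_{i+1},f_{i+1}\}$ or its union with $\{f_i\}$ is a cocircuit. {\it Trimming} the ring deletes all of the $f_i$.
\item Let $f_0,f_1,\dots,f_n$ be distinct, where $n\ge 1$, and let $M'=M\ba f_0,f_1,\dots,f_n$. These elements form a {\it chain} if, for each $i$ in $\{1,2,\dots,n\}$, there are distinct triads $R_{i-1}$ and $L_i$ of $M'$ with a common element $x_i$, and circuits $C_i$ and $C'_i$ of $M$, such that
\[\{x_i,f_{i-1}\}\subseteq C_i\subseteq R_{i-1}\cup f_{i-1}\quad\text{and}\quad \{x_i,f_i\}\subseteq C'_i\subseteq L_i\cup f_i,\]
and $L_i\neq R_i$ when $i<n$. {\it Trimming} the chain produces $M'$.
\end{itemize}
In a binary matroid, the $5$-cocircuits cannot occur, so a ring is a ring of bowties in the sense of~\cite{VII}. The following is our main theorem.

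\begin{theorem}
\label{main}
Let $M$ be an \ifc\ binary matroid with $|E(M)|\ge 16$. Suppose that an \ifc\ proper minor of $M$ with an $N$-minor can be obtained by removing at most three elements. Then, for some $(M_0,N_0)$ in $\{(M,N),(M^*,N^*)\}$, an \ifc\ minor of $M_0$ with an $N_0$-minor can be obtained by
\begin{itemize}
\item[(i)] deleting exactly one element; or
\item[(ii)] a triad move, a link move, a diamond move, or a short ladder move; or
\item[(iii)] trimming a ring of three triangles or a chain of two or three elements.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor}
In Theorem~\ref{seven}, and in the splitter theorem of~\cite{IX} when $|E(M)|\ge 16$, the removal of at most three elements can be replaced by the removal of exactly one element, provided the moves in {\rm (ii)} and {\rm (iii)} of Theorem~\ref{main} and their duals are added to the special outcomes.
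\end{corollary}

Thus every outcome other than a single-element deletion or contraction comes with an explicit structure. The natural next question is whether $M$ must be binary. For spanning restrictions it need not be, and one can even keep $N$ itself in place of an isomorphic copy.

\begin{theorem}
\label{spanning}
Let $M$ be an \ifc\ matroid, not necessarily binary, and let $N$ be an \ifc\ proper spanning restriction of $M$ with $|E(N)|\ge 15$. Then $M$ has an \ifc\ restriction from which $N$ is obtained by deleting one element, or by trimming a ring or a chain.
\end{theorem}

For \ifc\ matroids $M$ and $N$, we say that $M$ {\it covers} $N$ if $M$ has a proper $N$-minor and every \ifc\ proper minor of $M$ with an $N$-minor is isomorphic to $N$. Each move in Theorems~\ref{seven} and~\ref{main} lowers one of the rank and the corank by at most one. The next result therefore shows that Theorem~\ref{seven} is false over every field except $GF(2)$.

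\begin{theorem}
\label{nonbinary}
Let $\F$ be a field other than $GF(2)$.
\begin{itemize}
\item[(i)] For each $m\ge 2$, there are $\F$-representable matroids $M$ and $N$ that satisfy all the hypotheses of Theorem~\ref{seven} except that of being binary, such that $M$ covers $N$, while $r(M)-r(N)=m$ and $r^*(M)-r^*(N)=m+1$.
\item[(ii)] If $|\F|\ge 4$ and $n$ is a prime with $n\ge 37$, then $M(K_n)$ is covered by an $\F$-representable matroid with $3\binom{n}{2}$ elements.
\end{itemize}
\end{theorem}

We do not obtain a splitter theorem for all \ifc\ matroids. Theorem~\ref{nonbinary} shows that one would need unbounded moves of a new kind, able to remove two thirds of the elements. Nor do we prove that every move in Theorem~\ref{main} is indispensable.

Section~\ref{prelim} contains preliminaries. Section~\ref{seats} determines when an extension of an \ifc\ matroid is \ifc, and Section~\ref{rings} uses this to prove Theorem~\ref{spanning}. Section~\ref{contract} treats the case of one contraction. These parts are assembled in Section~\ref{proof} to prove the main theorem, and Theorem~\ref{nonbinary} is proved in Section~\ref{examples}. As in \cite{johtho,geezho}, we work upwards from the smaller matroid. Only Corollary~\ref{cor} depends on the series.

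\section{Preliminaries}
\label{prelim}

The connectivity function of a matroid is given by $\lambda(X)=r(X)+r^*(X)-|X|$. Thus $\lambda(X)$ is the corank of $X$ minus its nullity. It does not increase on passing to a minor. A {\it violator} of a \thc\ matroid is a set $X$ with $\lambda(X)\le 2$ such that both $X$ and its complement have at least four elements. If $K$ has an \ifc\ minor $N$ and $\lambda_K(X)\le 2$, then $X$ or its complement has at most three elements of $N$. A {\it quad} is a $4$-element set that is both a circuit and a cocircuit.

An \ifc\ matroid with at least thirteen elements has no quad and no four collinear points. None of its triangles meets a triad, two of its triads share at most one element, and its triangles and triads are closed and coclosed. We use these facts without reference. We also use the fact that a single-element extension of a \thc\ matroid with at least four elements is \thc\ unless the new element is a loop, a coloop, or in a parallel pair.

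In a binary matroid $K$, a {\it cycle} is a disjoint union of circuits and a {\it cocycle} is a disjoint union of cocircuits. Each family is closed under symmetric difference. By {\it parity}, we mean that a cycle and a cocycle have an even number of common elements. A cycle of $K/C\ba D$ becomes a cycle of $K$ on adding a subset of $C$, and a cocycle becomes a cocycle on adding a subset of $D$. The next lemma is essentially \cite[Lemma~2.2]{I}.

\begin{lemma}
\label{quad}
Let $Q$ be a quad of a binary matroid $K$. Each product of two disjoint transpositions of $Q$ is an automorphism of $K$.
\end{lemma}

\begin{proof}
A cycle $Z$ meets $Q$ evenly, so its image is $Z$ or $Z\btu Q$.
\end{proof}

\section{Some results for seats}
\label{seats}

In this section and the next, $N$ is an \ifc\ matroid with ground set $E$, where $|E|\ge 13$. Moreover, $K$ is a simple matroid with no four collinear points that has $N$ as a spanning restriction.

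Let $f\in E(K)-E$. A {\it seat} of $f$ is a triad $T$ of $N$ with $f\in\cl(T)$. The {\it support} of $f$ on $T$ is the subset $A_T(f)$ of $T$ that forms a circuit with $f$. It has two or three elements. We say that $f$ {\it breaks} a triad $T$ of $N$ if $f\notin\cl(T)\cup\cl(E-T)$. Thus no element breaks one of its own seats.

\begin{lemma}
\label{break}
Let $T$ be a seat of $f$, and let $T'$ be another triad of $N$. If $T'$ meets $A_T(f)$, then $f$ breaks $T'$. Otherwise $f\in\cl(E-T')$. In particular, the support of $f$ on one seat avoids all other seats of $f$.
\end{lemma}

\begin{proof}
The second assertion is clear. Suppose $T'\cap A_T(f)=\{x\}$. If $f$ is in the hyperplane $\cl(E-T')$, then so is $x$; a contradiction. If $f\in\cl(T')$, then $r(T\cup T')\le 4$. As $r^*_N(T\cup T')\le 3$, this gives $\lambda_N(T\cup T')\le 2$; a contradiction.
\end{proof}

The next lemma follows at once by applying Lemma~\ref{break} to $f$ and to $h$.

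\begin{lemma}
\label{back}
Suppose that $f$ breaks a seat $R$ of $h$. Then each seat $F$ of $f$ meets $R$ in exactly one element. This element is in $A_F(f)$, and different seats of $f$ give different elements. Moreover, $h$ breaks $F$ if and only if this element is in $A_R(h)$. Hence $h$ breaks all but at most one of the seats of $f$, and it breaks all of them if $A_R(h)=R$.
\end{lemma}

Call a subset $D$ of $E(K)-E$ {\it stable} if every seat of an element of $D$ is broken by some element of $D$.

\begin{lemma}
\label{stable}
The matroid $K|(E\cup D)$ is \ifc\ if and only if $D$ is stable. Moreover, if $X$ is a violator of it with $|X\cap E|\le 3$, then $X\cap E$ is a seat of each element of $X-E$.
\end{lemma}

\begin{proof}
We may assume that $E(K)=E\cup D$. Certainly $K$ is \thc. If a seat $T$ is broken by no element of $D$, then the complement of $\cl(T)$ lies in the hyperplane $\cl(E-T)$, so $\cl(T)$ is a violator.

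Conversely, let $X$ be a violator with $|X\cap E|\le 3$, and let $Y$ be its complement. Since $r(X)\ge 3$, the set $Y$ is not spanning. Thus $X\cap E$ contains a cocircuit of $N$, so it is a triad $T$. Hence $r(Y)=r(K)-1$ and $r(X)=3$. Therefore $X\subseteq\cl(T)$ and $Y\subseteq\cl(E-T)$, so $T$ is a seat that is not broken.
\end{proof}

\begin{lemma}
\label{binseat}
Suppose that $K$ is binary and $T$ is a seat of $f$.
\begin{itemize}
\item[(i)] If $\{f,a,b\}$ is a triangle with $a,b\in E$, then $|A_T(f)|=2$, and either $A_T(f)=\{a,b\}$ or $T$ avoids $\{a,b\}$.
\item[(ii)] If $f$ has another seat, then $|A_T(f)|=2$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the set $\{a,b\}\btu A_T(f)$ is a cycle of $N$. If it is non-empty, then, as $T$ is independent and closed in $N$, neither $a$ nor $b$ is in $T$. Now apply parity with $T$. In (ii), the union of two supports is a cycle of $N$ that meets $T$ in $A_T(f)$.
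\end{proof}

Dually, for an element $c$ of a \thc\ single-element coextension of $N$, a {\it coseat} is a triangle $\Delta$ of $N$ with $c\in\cl^*(\Delta)$. The {\it cosupport} is the subset of $\Delta$ that forms a cocircuit with $c$.

\section{Rings and chains}
\label{rings}

In this section, we describe the minimal stable sets.

\begin{lemma}
\label{minimal}
Let $D$ be a minimal non-empty stable set with $|D|\ge 2$. If $|D|\ge 4$, assume that $|E|\ge 15$. Then $N$ is obtained from $K|(E\cup D)$ by trimming a ring or a chain.
\end{lemma}

\begin{proof}
Every element of $D$ has a seat, since otherwise it forms a stable set by itself. First we show how rings arise.

\begin{sublemma}
\label{ring}
Let $f_1,f_2,\dots,f_n$ be distinct elements of $D$, indexed modulo $n$, where $n\ge 3$. If each $f_i$ has a seat $R_i$ that is broken by $f_{i+1}$ and by no other element of $D$, then the lemma holds.
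\end{sublemma}

As $f_{i-1}$ does not break $R_i$, Lemma~\ref{back} implies that it breaks all other seats of $f_i$. Thus $\{f_1,f_2,\dots,f_n\}$ is stable, so it equals $D$. Write $A_i$ for the support of $f_i$ on $R_i$. By Lemma~\ref{back}, $R_{i-1}\cap R_i=\{x_i\}$ where $x_i\in A_i-A_{i-1}$. Hence $A_i=\{x_i,y_i\}$ and $R_i=\{x_i,y_i,x_{i+1}\}$ for some $y_i$.

The triads $R_i$ are distinct, as they are broken by different elements. If $A_i$ meets $A_j$ for distinct $i$ and $j$, then $f_j$ breaks $R_i$ and $f_i$ breaks $R_j$, which is impossible as $n\ge 3$. Thus the triangles $A_i\cup f_i$ are disjoint. By Lemma~\ref{break}, the hyperplane $\cl(E-R_i)$ contains $f_j$ whenever $j\notin\{i,i+1\}$. Its complement in $E\cup D$ is therefore $R_i\cup f_{i+1}$ or $R_i\cup\{f_i,f_{i+1}\}$. Hence \ref{ring} holds.

We say that $f$ {\it rests on} $h$ if $h$ breaks every seat of $f$. A {\it walk} is a sequence $f_0,f_1,\dots,f_n$ in $D$, where $n\ge 1$, such that $f_1$ breaks some seat $R_0$ of $f_0$ and, for $0<i<n$, some seat $R_i$ of $f_i$ is broken by $f_{i+1}$ but not by $f_{i-1}$. By Lemma~\ref{back}, $f_{i-1}$ then breaks all other seats of $f_i$. Any three consecutive terms of a walk are distinct. The walk {\it stops} if $f_n$ rests on $f_{n-1}$. As $D$ is stable, a walk that does not stop can be extended. A walk is {\it complete} if it stops and $f_0$ rests on $f_1$. The terms of a complete walk form a stable set, so they include every element of $D$.

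\begin{sublemma}
\label{fork}
Let $f,g,h\in D$, where $f$ and $g$ are distinct and both break a seat $R$ of $h$. Then there is a walk $h,u_1,\dots,u_t$ that stops, with $u_1\in\{f,g\}$ and $t\le 3$. If $g$ breaks a seat of $f$ that $h$ does not break, then we can take $t\le 2$.
\end{sublemma}

We may assume that $f$ and $g$ have seats $F$ and $G$, respectively, that $h$ does not break. By Lemma~\ref{back}, both meet $R$ in the unique element $r$ of $R-A_R(h)$, and $r\in A_F(f)\cap A_G(g)$. Below, we use Lemmas~\ref{break} and~\ref{back} repeatedly. We also use the fact that the union of the supports of an element on two of its seats is a union of circuits of $N$. Coranks are taken in $N$.

Suppose first that $F\neq G$. Then $g$ breaks $F$ and $f$ breaks $G$, so $h,f,g$ and $h,g,f$ are walks. Assume that neither stops. Then $f$ has a seat $F'$ that $g$ does not break, and $g$ has a seat $G'$ that $f$ does not break. As $f$ breaks $R$ and $G$, the triad $F'$ meets both $R-r$ and $G-r$. Likewise, $G'$ meets both $R-r$ and $F-r$. Thus $X=R\cup F\cup G\cup F'\cup G'$ has corank at most four, and $7\le |X|\le 9$. The element of $F'\cap G$ is in $A_F(f)\cup A_{F'}(f)$ but not in $A_G(g)\cup A_{G'}(g)$. Hence $X$ has nullity at least two, so $\lambda_N(X)\le 2$; a contradiction. This proves \ref{fork} when $F\neq G$, and so proves its last sentence.

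Now suppose that $F=G$, and let $k$ be an element of $D$ that breaks $F$. Then $k\notin\{f,g,h\}$, so $|E|\ge 15$. Assume that neither of the walks $h,f,k$ and $h,g,k$ stops. Then $k$ has a seat $H_1$ that $g$ does not break and a seat $H_2$ that $f$ does not break. Thus $A_F(f)$ and $A_F(g)$ each have two elements. They differ, as $K$ has no four collinear points. Write them as $\{r,r_1\}$ and $\{r,r_2\}$, respectively. Then $H_i\cap F=\{r_i\}$ for each $i$, so $f$ breaks $H_1$ and $g$ breaks $H_2$. Hence $h,f,k,g$ and $h,g,k,f$ are walks. Assume that neither stops. Then $f$ and $g$ have seats $F'$ and $G'$, respectively, that $k$ does not break. The triad $F'$ meets both $R-F$ and $H_1-F$, while $G'$ meets both $R-F$ and $H_2-F$.

Let $X=R\cup F\cup H_1\cup H_2\cup F'\cup G'$. The set $R\cup F$ has five elements and corank at most three. Adding $H_1\cup F'$ to it adds at most three elements and raises the corank by at most one. Indeed, either $F'$ has two elements in $R\cup H_1$, or $H_1$ has two elements in $R\cup F$. The same is true of $H_2\cup G'$. Thus $5\le|X|\le 11$ and $r^*(X)\le 5$. Consider
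\[Z_1=A_F(g)\cup A_{G'}(g),\quad Z_2=A_{H_1}(k)\cup A_{H_2}(k),\quad Z_3=A_F(f)\cup A_{F'}(f).\]
We have $r_1\in Z_2-Z_1$. The element of $F'\cap H_1$ is in $Z_3-Z_2$. As $g$ does not break $H_1$, this element is not in $Z_1$ unless $G'=H_1$. Therefore, if $G'\neq H_1$, then $X$ has nullity at least three, so $\lambda_N(X)\le 2$; a contradiction. Hence $G'=H_1$ and, by symmetry, $F'=H_2$. Now each $H_i$ has two elements in $R\cup F$, so $r^*(X)\le 3$. As $X$ is dependent, we again get $\lambda_N(X)\le 2$. We conclude that \ref{fork} holds.

\begin{sublemma}
\label{chain}
If there is a complete walk, then $D$ is a chain.
\end{sublemma}

Take a shortest complete walk $f_0,f_1,\dots,f_n$. For $0<i<n$, the element $f_i$ does not rest on $f_{i+1}$, as otherwise the walk could start at $f_i$. Thus $f_i$ has a seat $L_i$ that is broken by $f_{i-1}$ but not by $f_{i+1}$. In particular, the reversed sequence is also a complete walk.

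Suppose that $f_i=f_j$ where $i<j$ and $j-i$ is minimal. Then $j\ge i+3$. By reversing the walk if necessary, we may assume that $i\ge 1$ or $(i,j)=(0,n)$. If $f_{j-1}$ does not break $R_i$, then $j<n$ and $R_j=R_i$. In that case, $f_0,\dots,f_i,f_{j+1},\dots,f_n$ is a shorter complete walk. Hence $R_i$ is broken by both $f_{i+1}$ and $f_{j-1}$, and these elements are distinct. Apply \ref{fork} with $(h,f,g)=(f_i,f_{i+1},f_{j-1})$, noting that $g$ breaks $R_{i+1}$ when $j=i+3$. We get a walk $f_0,\dots,f_i,u_1,\dots,u_t$ that stops and has $i+t<j$. This walk is complete because, when $i=0$, the element $f_0$ rests on both $f_1$ and $f_{n-1}$. This contradiction shows that the terms are distinct.

Let $L_n$ be any seat of $f_n$. For each $i\ge 1$, Lemma~\ref{back} shows that $R_{i-1}$ and $L_i$ meet in one element $x_i$, and that $x_i$ is in the supports of both $f_{i-1}$ on $R_{i-1}$ and $f_i$ on $L_i$. Since $L_i\neq R_i$ for $0<i<n$, we conclude that \ref{chain} holds.

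Finally, assume that there is no complete walk. Choose a walk $f_0,f_1$ in which, if possible, $f_0$ rests on $f_1$. No walk beginning in this way stops, so we can extend it to an infinite sequence $f_0,f_1,f_2,\dots$. By \ref{fork}, for each $i\ge 1$, the only element of $D$ that breaks $R_i$ is $f_{i+1}$. The first repetition in $f_1,f_2,\dots$ now yields elements to which \ref{ring} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spanning}]
Take $K=M$. By Lemma~\ref{stable}, $E(M)-E(N)$ is stable, and a minimal non-empty stable subset $D$ of it gives an \ifc\ restriction $M|(E(N)\cup D)$. Either $|D|=1$, or Lemma~\ref{minimal} applies.
\end{proof}

\section{Contracting one element}
\label{contract}

Throughout this section, all matroids are binary, and $N$ is \ifc\ with at least thirteen elements. We begin with two lemmas that produce \ifc\ matroids having two more elements than $N$.

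\begin{lemma}
\label{triad}
Let $K$ be a simple matroid with a triad $\{x,y,z\}$ that meets no triangle, and let $N=K/x\ba z$. Then either $K$ is \ifc\ or, after possibly interchanging $x$ and $y$, it has a quad $Q$ such that $Q\cap\{x,y,z\}=\{y,z\}$ and $Q-z$ is a triad of $K/x\ba z$.
\end{lemma}

\begin{proof}
Observe that $K/y\ba z\cong N$. The matroid $K/x$ is simple, so it is \thc. A series pair $\{x,s\}$ of $K$ would give the cocycle $\{s,y\}$ of $N$. Thus $K$ is \thc. Suppose that $K$ has a violator $X$ with $|X\cap E(N)|\le 3$. Then $X$ meets $\{x,z\}$. If $X$ has two elements of $\{x,y,z\}$, then we may add the third. Let $X_0=X-\{x,y,z\}$.

Suppose that $X=X_0\cup w$ where $w\in\{x,y,z\}$. Then $|X_0|=3$ and $w\neq y$. By orthogonality with $\{x,y,z\}$, we have $\lambda_K(X_0)=2$ and $w\in\cl^*_K(X_0)$. Thus $B\cup w$ is a cocircuit of $K$ for some $B\subseteq X_0$. If $w=x$, then $B\cup y$ is a cocycle of $N$, so $X_0\cup y$ is a violator of $N$; a contradiction. If $w=z$, then $B$ is a cocycle of $N$, so $B=X_0$. But $X_0$ is a triangle or a triad of $K$, so $X_0\cup z$ cannot be a cocircuit.

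Hence $\{x,y,z\}\subseteq X$, and $X-x$ is $3$-separating in $K/x$. By parity, a triangle of $K/x$ containing $\{y,z\}$ would be a triangle of $K$, so there is none. As $N$ is cosimple, $z$ is in no triad of $K/x$. Thus $|X_0|=2$. By Lemma~\ref{stable}, $X_0\cup y$ is a seat of $z$ in $K/x$, and the support is $X_0\cup y$ or $X_0$. By parity, $X_0\cup\{y,z\}$ or $X_0\cup\{x,z\}$ is a circuit of $K$. After interchanging $x$ and $y$ if necessary, the former holds. Now $X_0\cup y$ or $X_0\cup\{y,z\}$ is a cocircuit of $K$, and parity excludes the first option.
\end{proof}

\begin{lemma}
\label{link}
Let $N=K/c\ba d$ where $K/c$ and $K\ba d$ are \thc. Let $d$ have a seat $T$ with support $A$ in $K/c$, and let $c$ have a coseat $\Delta$ with cosupport $B$ in $K\ba d$. Suppose that $A\cup\{c,d\}$ is a cycle of $K$, or that $B\cup\{c,d\}$ is a cocycle of $K$. Then both statements hold. Moreover, either $K$ is \ifc, or it has a quad $\{c,d,s,t\}$ that avoids $\Delta$ such that $\{c,s,t\}$ is a triad of $K\ba d$.
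\end{lemma}

\begin{proof}
Every seat avoids every coseat. By parity, it follows that every support of $d$ forms a circuit of $K$ with $\{c,d\}$, and every cosupport of $c$ forms a cocircuit with $\{c,d\}$. Clearly $K$ is \thc. Let $X$ be a violator with $|X\cap E(N)|\le 3$, and let $X_0=X\cap E(N)$.

Suppose $|X_0|=3$. By Lemma~\ref{stable} and its dual, $X_0$ is a seat if $d\in X$ and is a coseat if $c\in X$. Thus, by duality, we may assume that $X=X_0\cup d$. Then $c\in\cl_K(X)$, so $\lambda_{K/c}(X)=1$; a contradiction.

Hence $X=\{c,d,s,t\}$ for some $s$ and $t$. As $N$ is simple and cosimple, $\{d,s,t\}$ is a triangle of $K/c$ and $\{c,s,t\}$ is a triad of $K\ba d$. Since $T$ is also a triad of $K\ba d$, which is cosimple, $\{s,t\}\not\subseteq T$. By Lemma~\ref{binseat}, $\{s,t\}$ avoids $T$. Dually, it avoids $\Delta$. Parity with $B\cup\{c,d\}$ shows that $X$ is a circuit, and dually $X$ is a cocircuit.
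\end{proof}

\begin{lemma}
\label{two}
If $M$ covers $N$ and $N=M/c\ba d$, then $N$ is obtained from $M$ by a link move, a triad move, or the dual of a triad move.
\end{lemma}

\begin{proof}
If $M\ba d$ is not \thc, then $\{c,d\}$ is in a triad of $M$. By duality, we may therefore assume that $M\ba d$ and $M/c$ are \thc. Neither is \ifc, so $d$ has a seat, and $c$ has a coseat $\Delta$ with cosupport $B$, say. As $\Delta\cup c$ is dependent in $M$ and is not a violator, $B\cup c$ is not a cocircuit of $M$. Thus $B\cup\{c,d\}$ is a cocircuit, and Lemma~\ref{link} provides the required circuit.
\end{proof}

\begin{lemma}
\label{three}
If $M$ covers $N$ and $N\cong M/c\ba d,d'$, then a copy of $N$ is obtained from $M$ by a triad move, a diamond move, or a short ladder move.
\end{lemma}

\begin{proof}
Assume that the lemma fails. Call $(c;d,d')$ a {\it reduction} if $M/c\ba d,d'\cong N$. When discussing a reduction, we identify this minor with $N$. No matroid strictly between it and $M$ is \ifc. If $c$ is a coloop of $M\ba d,d'$, then $\{c,d,d'\}$ is a triad whose deletion gives $N$; a contradiction. Thus Lemma~\ref{stable} and its dual give the following for every reduction.
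\begin{itemize}
\item Either $c$ is in a series pair of $M\ba d,d'$, or that matroid is \thc\ and $c$ has a coseat.
\item Either $M$ has a triangle $\{c,d,t\}$ with $t\in E(N)$, or $M/c\ba d'$ is \thc\ and $d$ has a seat.
\end{itemize}
We also note that if $Q$ is a quad of $M\ba e$, then $Q\cup e$ is a cocircuit of $M$.

\begin{sublemma}
\label{s1}
If $(x;z,w)$ is a reduction and $\{x,y,z\}$ is a triad of $M\ba w$, then this triad meets a triangle of $M\ba w$.
\end{sublemma}

Suppose not. By Lemma~\ref{triad}, we may assume that $M\ba w$ has a quad $Q$ containing $\{y,z\}$ but not $x$ such that $T=Q-z$ is a triad of $N$. Since $Q\cup x$ is $3$-separating in $M\ba w$, we have $w\notin\cl_M(Q\cup x)$. Also $Q\cup w$ is a cocircuit of $M/x$. Thus, in $M/x$, neither $T$ nor $E(N)-T$ spans $w$. Hence $M/x$ is simple and $w$ breaks $T$. The support of $z$ on $T$ is $T$. By Lemmas~\ref{binseat} and~\ref{back}, $z$ has no other seat and it breaks every seat of $w$. Thus $\{z,w\}$ is stable, so $M/x$ is \ifc; a contradiction.

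\begin{sublemma}
\label{s2}
If $(c;d,d')$ is a reduction and $\{c,d,t\}$ is a triangle of $M$ with $t\in E(N)$, then this triangle meets a triad of $M\ba d'$.
\end{sublemma}

First observe that $M\ba d'$ is cosimple. Indeed, a series pair in it must meet $\{c,d\}$, and so would give a triad of $M$ meeting a triangle. Suppose that \ref{s2} fails. Then $c$ is in no series pair of $M\ba d,d'$ or of $M\ba t,d'$. By the dual of Lemma~\ref{triad}, after possibly interchanging $d$ and $t$, the matroid $M\ba d'$ has a quad $Q$ containing $\{c,t\}$ but not $d$ such that $\Delta=Q-c$ is a triangle of $N$. Thus $\Delta$ is a coseat of $c$ with cosupport $\Delta$. By the dual of Lemma~\ref{binseat}, $c$ has no other coseat and is in no triad of $M\ba d,d'$. Moreover, $Q\cup d'$ is a cocircuit of $M$, and $d'\notin\cl_M(Q)$.

If $d'$ has a seat, then Lemma~\ref{link} applied to $M\ba d$ puts $c$ in a triad of $M\ba d,d'$; a contradiction. Hence $M$ has a triangle $\{c,d',t'\}$ with $t'\in E(N)-\Delta$. As above, $M\ba d$ is cosimple. By the dual of Lemma~\ref{triad}, either this triangle meets a triad of $M\ba d$, or $M\ba d$ has a quad containing $c$ and exactly one of $d'$ and $t'$. Such a triad must contain $c$, as $N$ is cosimple. In each case, $M\ba d$ has a cocircuit $S\cup\{c,u\}$ with $u\in\{d',t'\}$ and $S\subseteq E(N)-t'$, where either $|S|=1$, or $S\cup t'$ is a triangle of $N$.

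If $u=t'$, then $c$ is in a triad of $M\ba d,d'$ or has a second coseat; a contradiction. Thus $u=d'$. Taking the symmetric difference with $Q\cup d'$ shows that $\Delta\btu S$ is a cocycle of $N$. By parity, $|S\cap\Delta|=1$. Thus this cocycle has at most three elements and meets the triangle $\Delta$. This contradiction proves \ref{s2}.

\begin{sublemma}
\label{s3}
There is no reduction $(c;d,d')$ for which $M$ has triangles $\{c,d,t\}$ and $\{c,d',t'\}$ with $t,t'\in E(N)$.
\end{sublemma}

Suppose otherwise. Then $\{d,t,d',t'\}$ is a circuit, and deleting one element from each of $\{d,t\}$ and $\{d',t'\}$ in $M/c$ gives a copy of $N$. By \ref{s2}, each element of this circuit lies in a $4$-cocircuit of $M$ that meets both triangles. Since $M$ has no quad, such a cocircuit contains $c$ and exactly one element from each of $\{d,t\}$ and $\{d',t'\}$. The pairs that arise in this way form a subgraph of $K_{2,2}$ with no isolated vertex, and such a graph has a perfect matching. Thus, after relabelling, $M$ has cocircuits $\{c,d,d',s\}$ and $\{c,t,t',s'\}$. Here $s\neq s'$, as $M$ has no quad. Hence we have a diamond move; a contradiction.

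The next assertion is where the short ladder move arises.

\begin{sublemma}
\label{s4}
There is no reduction $(x;z,w)$ for which $M\ba z,w$ has a series pair $\{x,y\}$.
\end{sublemma}

Suppose there is one. Then $(y;z,w)$ is also a reduction. We write $a$ for the element of $N$ that corresponds to $\{x,y\}$. As $N$ is simple, no triangle of $M$ contains $\{x,y\}$. By \ref{s1}, neither $\{x,y,z\}$ nor $\{x,y,w\}$ is a triad of $M$, so $C^*=\{x,y,z,w\}$ is a cocircuit. By \ref{s1} again, each of $z$ and $w$ is in a triangle with $x$ or $y$. By \ref{s3} and symmetry, we may assume that $M$ has triangles $\{x,z,b\}$ and $\{y,w,b'\}$, where $b,b'\notin C^*$, and that no triangle contains $\{y,z\}$ or $\{x,w\}$. As $C^*$ is not a quad, $b\neq b'$.

Suppose that $N$ has a triad $\{a,b,v\}$. Then $\{x,b,v\}$, together with a subset of $\{z,w\}$, is a cocycle of $M$. Parity excludes $z$. No triad of $M$ meets a triangle, so this cocycle is $\{x,b,v,w\}$. By parity, $v=b'$. Now $C^*\cup\{b,b'\}$ contains two circuits and two cocircuits, so it is a violator; a contradiction. Thus $\{a,b\}$ is in no triad of $N$ and, by symmetry, neither is $\{a,b'\}$.

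In $M/y\ba w$, the element $z$ has a seat $T$ with support $A$, and $\{z,a,b\}$ is a triangle. By Lemma~\ref{binseat}, $|A|=2$ and $T$ avoids $\{a,b\}$. By parity with $C^*$, the set $A\cup\{y,z\}$ is a circuit of $M$. Symmetrically, in $M/x\ba z$, the element $w$ has a seat $T'$ avoiding $\{a,b'\}$ with a $2$-element support $A'$, and $A'\cup\{x,w\}$ is a circuit of $M$.

Now consider the reduction $(x;b,w)$, in which $y$ and $z$ play the roles of $a$ and $b$. The set $\{x,y,z\}$ is a cocycle of $M\ba b,w$. If $x$ were in a series pair there, then $\{a,b\}$ would be in a triad of $N$. Thus $x$ has a coseat $\Delta$ with cosupport $B$. By the dual of Lemma~\ref{binseat}, $|B|=2$, and $\Delta$ either contains or avoids $\{y,z\}$. By parity with $C^*$, the set $\Delta$ is a triangle of $M$. Hence it avoids $C^*$, so it is a triangle of $N$ as well.

Suppose that $b\notin A'$. Then $A'$ is still a support of $w$ in $M/x\ba b$. By Lemma~\ref{link}, $M\ba b$ has a quad $Q$ containing $\{x,w\}$. As $Q\neq C^*$, parity with $C^*$ shows that $Q$ avoids $\{y,z\}$. Parity with $\{y,w,b'\}$ then gives $b'\in Q$. Thus $Q\btu\{y,w,b'\}$ is a triangle containing $\{x,y\}$; a contradiction. Hence $b\in A'$ and, by symmetry, $b'\in A$.

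Write $A'=\{b,e\}$. Then $\{b,e,x,w\}\btu\{x,z,b\}$, which is $\{z,w,e\}$, is a triangle. Symmetrically, the element of $A-b'$ forms a triangle with $\{z,w\}$, so it is also $e$. Write $T'=\{b,e,g\}$ and $T=\{b',e,g'\}$. Parity with $\{x,z,b\}$ and $\{y,w,b'\}$ shows that $T'\cup z$ and $T\cup w$ are cocircuits of $M$. The triangle $\Delta$ avoids the triads $T$ and $T'$ of $N$. Thus parity with the same two triangles shows that $B\cup\{x,b\}$ is a cocircuit of $M$. By symmetry, $\{y,b'\}$ lies in a corresponding cocircuit. Hence $M/x\ba z,w$ is obtained by a short ladder move. This contradiction proves \ref{s4}.

\begin{sublemma}
\label{s5}
For every reduction $(c;d,d')$, the element $c$ has a coseat, and $M$ has no triangle $\{c,d,t\}$ with $t\in E(N)$. Hence $d$ has a seat.
\end{sublemma}

The first part follows from \ref{s4}. If there is such a triangle, then it meets a triad of $M\ba d'$ by \ref{s2}. This triad contains $c$, as $N$ is cosimple. Thus $c$ is in a series pair of $M\ba d,d'$ or $M\ba t,d'$, contradicting \ref{s4}. Hence \ref{s5} holds.

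To finish the proof, take a reduction $(c;d,d')$, and let $\Delta$ be a coseat of $c$ with cosupport $B$. As $\Delta\cup c$ is not a violator of $M$, the set $B\cup c$ is not a cocycle of $M$. By the symmetry between $d$ and $d'$, we may assume that $B\cup\{c,d\}$ is a cocycle of $M\ba d'$. By Lemma~\ref{link}, $M\ba d'$ has a quad $Q=\{c,d,s,t\}$ avoiding $\Delta$. By Lemma~\ref{quad}, each of
\[(c;d,d'),\quad (d;c,d'),\quad (s;t,d'),\quad (t;s,d')\]
is a reduction in which the contracted element has coseat $\Delta$ and cosupport $B$. Both $B\cup\{c,d\}$ and $B\cup\{s,t\}$ are cocycles of $M\ba d'$, and $Q\cup d'$ is a cocircuit of $M$. Thus, after possibly interchanging the two pairs, $B\cup\{c,d,d'\}$ and $B\cup\{s,t\}$ are cocycles of $M$.

For the reduction $(s;t,d')$, let $T$ be a seat of $d'$ with support $A$. Then $T$ avoids $\Delta$. By parity with $B\cup\{s,t\}$, the set $C=A\cup d'$ is a circuit of $M$. By parity with $B\cup\{c,d,d'\}$, it contains exactly one of $c$ and $d$; by symmetry, we may assume it contains $c$. By \ref{s5} applied to $(c;d',d)$, the set $C$ is not a triangle, so $A=T$. Now $T$, together with a subset of $\{t,d'\}$, is a cocycle of $M$. This subset contains $d'$ by parity with $C$, and it contains $t$ because $C$ is not a quad. Thus $C\cup t$ is a cocycle.

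Finally, apply Lemma~\ref{link} to $M\ba c$, using the reduction $(d;c,d')$ and the cocycle $B\cup\{d,d'\}$. We get a quad $Q'$ of $M\ba c$ that contains $\{d,d'\}$ and avoids $\Delta$. As $C$ contains $c$ and meets the cocircuit $Q'\cup c$ evenly, $|C\cap Q'|$ is odd. Parity between $Q'$ and $C\cup t$ gives $t\in Q'$. Then parity with $B\cup\{s,t\}$ gives $s\in Q'$. Hence $Q\btu Q'$, which is $\{c,d'\}$, is a cycle of $M$; a contradiction.
\end{proof}

\section{The proof of the main theorem}
\label{proof}

We can now combine the results of the last two sections.

\begin{proof}[Proof of Theorem~\ref{main}]
Among the \ifc\ proper minors of $M$ that have an $N$-minor, let $M'$ have the most elements. Then $M$ covers $M'$, and $|E(M')|\ge |E(M)|-3\ge 13$. Write $M'=M/C\ba D$ where $C$ is independent and $D$ is coindependent. By duality, we may assume that $|C|\le|D|$, so $|C|\le 1$.

If $C=\emptyset$, then $M'$ is a spanning restriction of $M$. By Lemma~\ref{stable}, $D$ is a minimal non-empty stable set with respect to $M'$. As $|D|\le 3$, either (i) holds, or (iii) holds by Lemma~\ref{minimal}. If $|C|=1$, then $|D|$ is $1$ or $2$, and (ii) holds by Lemma~\ref{two} or Lemma~\ref{three}, applied to $M$ and $M'$.
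\end{proof}

Corollary~\ref{cor} is immediate.

\section{Non-binary matroids}
\label{examples}

In this section, we prove Theorem~\ref{nonbinary}. Both examples are built by attaching triads to lines in the span of a large complete graph.

Let $n\ge 11$, and let $V$ be the space of vectors in $\F^n$ whose coordinates sum to zero. We identify non-zero vectors with projective points. The {\it weight} of a point is its number of non-zero coordinates. The set $G$ of points of weight two represents $M(K_n)$, and we call these points {\it edges}.

Take a set $P$ of points of $V$ and distinct lines $L_1,L_2,\dots,L_k$ of $V$, with three {\it marked} points on each line. The marked points of $L_j$ can be written as $u_j$, $v_j$, and $u_j+v_j$. Adjoin new basis vectors $x_1,x_2,\dots,x_k$ to $V$, and let $Y_j=\{x_j,x_j+u_j,x_j-v_j\}$. Let $W$ be the matroid represented by $P\cup Y_1\cup\dots\cup Y_k$. Contracting an element of $Y_j$ turns the other two into marked points of $L_j$, and each pair of marked points arises in this way. Call a point of $V$ {\it special} if it is marked or is in $P$. We consider two conditions.
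\begin{itemize}
\item[(W1)] Each edge not in $P$ can be assigned to a line on which it is marked so that no line receives more than two edges.
\item[(W2)] Each special point outside $G$ is on fewer than $n-2$ lines that contain at least three special points.
\end{itemize}
By (W1), $W$ has an $M(K_n)$-minor and each $Y_j$ is a triad. Every element of $M(K_n)$ is in $n-2$ triangles. Thus, by (W2), $G$ is the only set of special points that represents $M(K_n)$.

\begin{lemma}
\label{Wconn}
If {\rm (W1)} holds, then $W$ is \thc. Up to complementation, each violator of $W$ is a set of collinear points of $P$, or is a subset of $Y_j\cup(P\cap L_j)$ for some $j$.
\end{lemma}

\begin{proof}
Let $E_0$ be the ground set of the $M(K_n)$-minor given by (W1), and suppose $\lambda(X)\le 2$. As $M(K_n)$ is \ifc, we may assume that $|X\cap E_0|\le 3$. Whenever $X$ has exactly two elements of some $Y_j$, add the third. This does not raise $\lambda$, and $|X\cap E_0|$ stays at most three because it grows by at most one at each step. Call the resulting set $X'$. An element of $X'$ is {\it isolated} if it is the only element of some $Y_j$ in $X'$. Removing an isolated element does not raise $\lambda$. If there are more than three, remove all but three of them. Call the resulting set $X''$.

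The complement of $X''$ spans all but at most $3+6$ edges, so it spans $V$. Let $J=\{j:Y_j\subseteq X''\}$. The spans of $X''$ and its complement meet in a space of dimension $\lambda(X'')$. This space contains $L_j$ for all $j$ in $J$, and it contains each element of $X''$ that is not in $\bigcup_{j\in J}Y_j$. The isolated elements are independent, so there are at most two, and $X''=X'$.

If $J\neq\emptyset$, then $J=\{j\}$ for some $j$, while $\lambda(X)=2$ and $X\subseteq Y_j\cup(P\cap L_j)$. If $J=\emptyset$, then $X'=X$ and $r(X)=\lambda(X)$. In that case, an isolated element is a coloop of $W|X$, so $X\subseteq P$ when $|X|\ge 3$. As $W$ is simple, the lemma follows.
\end{proof}

Conversely, four collinear points form a violator, as does $Y_j$ together with a point of $L_j$. We say that a minor of $W$ {\it keeps} $Y_j$ if its ground set contains $Y_j$.

\begin{lemma}
\label{Wminor}
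Assume {\rm (W1)} and {\rm (W2)}, and let $K$ be a \thc\ minor of $W$ with an $M(K_n)$-minor. Then $K$ is obtained from $W$ by contracting one element from each triad $Y_j$ that it does not keep, and then deleting points of $V$. Moreover, the edges that are not points of $K$ can be assigned, as in {\rm (W1)}, to lines whose triads are kept.
\end{lemma}

\begin{proof}
Write $K=W/C\ba D$, and suppose that $Y_j$ is not kept. If $C$ avoids $Y_j$, then $Y_j-D$ is a union of cocircuits of $K$ with at most two elements, so it is empty. The last element of $Y_j$ to be deleted is then a coloop, and can be contracted instead. Thus we may first contract one element from each triad that is not kept. The remaining set $C_1$ of contracted elements consists of points of $V$.

Since $M(K_n)$ has no cocircuit with at most three elements, the same argument shows that, to obtain it from $K$, we may first contract one element from each kept triad. The resulting matroid is represented in the quotient of $V$ by the span of $C_1$. As $M(K_n)$ has rank $n-1$, the set $C_1$ is empty, and the $M(K_n)$-minor is a set of special points. By (W2), this set is $G$.
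\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonbinary}]
To prove (i), take $\theta$ in $\F-\{0,1\}$, and let $n$ be large compared with $m$. Choose a triangle $\{q_0,q_m,q'\}$ of $K_n$, and a matching $\{q_1,q_2,\dots,q_{m-1}\}$ that avoids its vertices. Fix a vector for each edge. We use the following lines and points.
\begin{itemize}
\item The line $L_0$ has marked points $q_0$, $q_m$, and $q'$.
\item For $1\le i\le m$, the line $L_i$ has marked points $q_i$, $p_i=q_i+q_{i-1}$, and $r_i=q_i+\theta q_{i-1}$. Thus $q_{i-1}$ is an unmarked point of $L_i$.
\item For each $s$ in $\{p_1,r_1,\dots,p_m,r_m\}-\{p_m\}$, choose an edge $g_s$. Let $S$ consist of all the points $s+g_s$ and $s+\theta g_s$.
\item Choose two more edges $g$ and $g'$. The line $L$ has marked points $p_m$, $g+g'$, and $p_m+g+g'$.
\end{itemize}
Each of the edges $g_s$, $g$, and $g'$ is chosen to share no vertex with any other chosen edge. Let $P=(G-\{q_0,q_1,\dots,q_m,q'\})\cup S$. Let $W$ be the resulting matroid, with triads $Y_0,Y_1,\dots,Y_m$ on $L_0,L_1,\dots,L_m$ and a triad $T$ on $L$. Let $W_0$ be its minor represented by $G\cup S\cup T$.

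Assigning $q_0$ and $q'$ to $L_0$, and $q_i$ to $L_i$ for $i\ge 1$, gives (W1). The special points outside $G$ have weights between four and eight, and their number does not depend on $n$. If two edges span such a point, then their ends are among its non-zero coordinates. Hence (W2) holds for large $n$. The special points of weight six are precisely those in $S$.

Next we check that $G\cup S\cup\{p_m\}$ has no four collinear points. A line with three edges has no point of weight more than three. Thus a line with four of these points contains some $s+\alpha g_s$ in $S$, and so it contains at most one edge. At least three of the four points are non-zero at a given end of $g_s$. Hence they include both $s+g_s$ and $s+\theta g_s$. But the only other point of $G\cup S\cup\{p_m\}$ on the line through these two is $g_s$. This proves the claim. No point of $P$ is on any $L_i$, and no point of $G\cup S$ is on $L$. By Lemma~\ref{Wconn}, $W$ and $W_0$ are \ifc.

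Let $W'$ be any $W_0$-minor of $W$. We show that it contains $P\cup T$. As $W'$ has rank $n$, Lemma~\ref{Wminor} implies that it keeps exactly one triad. Its $M(K_n)$-restriction avoids that triad, so this restriction is $G$. Thus $Y_0$ supplies $q_0$ and $q'$, while $Y_i$ supplies $q_i$ for each $i\ge 1$. Hence the kept triad is $T$. An isomorphism from $W_0$ to $W'$ induces an automorphism of $M(K_n)$, which comes from a permutation of the vertices. The weight of a point of $V$ is the least number of vertices in a complete subgraph that spans it. Thus the isomorphism maps $S$ onto $S$. As no point of $P$ is marked, $W'$ contains $P\cup T$.

Now let $K$ be an \ifc\ proper minor of $W$ with a $W_0$-minor. Then $K$ contains $P\cup T$, so some $Y_i$ is not kept. We use Lemma~\ref{Wminor}. If $i<m$ and $Y_i$ is not kept, then $q_i$ is a point of $K$ on $L_{i+1}$, so $Y_{i+1}$ is not kept. If $Y_0$ is kept and $Y_m$ is not, then $q_0$ and $q'$ are assigned to $L_0$, so $q_m$ is a point of $K$ on $L_0$; a contradiction. Hence no $Y_i$ is kept, and $K$ consists of $W_0$ together with some of the points $p_i$ and $r_i$. But $T\cup p_m$ would be a violator, and each other such point $s$ is collinear with $g_s$, $s+g_s$, and $s+\theta g_s$. Thus $K\cong W_0$, so $W$ covers $W_0$. Their ranks differ by $m+1$ and their sizes by $2m+1$, so their coranks differ by $m$.

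Label $T$ by $\{1,2,3\}$ and $Y_m$ by $\{4,5,6\}$ so that each of $\{2,3\}$ and $\{4,5\}$ spans $p_m$, while $\{4,6\}$ spans $q_m$. Then $\{2,3,4,5\}$ is a circuit of $W$. In $W/4$, the triad $Y_m$ is replaced by the points $p_m$ and $q_m$. This matroid has a $W_0$-minor. By Lemma~\ref{Wconn}, it is \thc\ and, up to complementation, its only violators are the $4$-element fans $T\cup p_m$ and $Y_0\cup q_m$. Since every $W_0$-minor keeps $T$, the matroid $W/1,4$ has none. Thus (i) holds with $M=W^*$ and $N=W_0^*$.

To prove (ii), label the vertices of $K_n$ by $\mathbb{Z}_n$, and let $h=(n-1)/2$. Choose a cyclic ordering $d_1,d_2,\dots,d_h$ of representatives of the pairs $\{d,-d\}$ of non-zero residues so that $d_{j+1}/d_j\notin\{\pm 2,\pm\frac12\}$ for all $j$. This is possible by Dirac's theorem on Hamilton cycles, as each pair excludes at most two others. Traverse the cycles $0,d_j,2d_j,\dots,0$ in turn. This gives a cyclic ordering $f_1,f_2,\dots,f_{\ell}$ of all the edges, where $\ell=\binom n2$. Let $\Delta_i$ be the triangle containing $f_{i-1}$ and $f_i$.

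The vertex set of $\Delta_i$ is either a progression $\{x-d_j,x,x+d_j\}$, or a set $\{-d_j,0,d_{j+1}\}$, which is not a progression by the choice of ordering. Hence the triangles $\Delta_i$ are distinct. Moreover, each pair of vertices is in at most three triangles of the first kind and at most two of the second.

Let $L_i$ be the line spanned by $\Delta_i$. On it, mark $f_i$ and two points of weight three; these exist as $|\F|\ge 4$. Let $P=\emptyset$. The resulting matroid $W$ has $3\ell$ elements and satisfies (W1), so it is \ifc\ by Lemma~\ref{Wconn}. Let $u$ be a special point of weight three. If $u$ is collinear with two other special points, then one of them shares at least two non-zero coordinates with $u$. At most $3(1+2\cdot 5)=33$ special points do so. As $n\ge 37$, condition (W2) holds.

Let $K$ be an \ifc\ proper minor of $W$ with an $M(K_n)$-minor. Then some $Y_i$ is not kept. By Lemma~\ref{Wminor}, $f_i$ is then a point of $K$. It lies on $L_{i+1}$, so $Y_{i+1}$ is not kept either. Hence no triad is kept, and $K$ is a set of special points containing $G$. Each special point outside $G$ is a fourth point on the line of some $\Delta_i$. Thus $K\cong M(K_n)$, and (ii) holds.
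\end{proof}

\end{document}
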